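\documentclass[12pt]{iopart}
\eqnobysec
\usepackage{iopams}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Do}{\mathcal{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newenvironment{pf}{\noindent{\em Proof:} }{\hfill$\Box$\bigskip}

\begin{document}

\title{Von Neumann control with two branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ibort and P\'erez-Pardo proved that a quantum system with a finite-dimensional dynamical Lie algebra can approach every state by superposing evolutions of an arbitrary input if and only if its dynamical group acts irreducibly. Their theorem does not bound the number of evolutions that have to be superposed. We show that in infinite dimensions two are enough. This holds for a generic input, and for every input after one fixed filter that depends neither on the input nor on the target. The statement for generic inputs extends to all reducible representations without a part of compact type. For irreducible representations of unimodular groups both evolutions can be taken forward in time. The number two is optimal, because no such infinite-dimensional system is approximately controllable. A generic input with $s$ derivatives needs at most $s+2$ evolutions, and for the Heisenberg group it needs exactly that many.
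\end{abstract}

\maketitle

\section{Introduction: control by superposition in infinite dimensions}

A finite-dimensional Lie group cannot act transitively on the unit sphere of an infinite-dimensional Hilbert space. This is the origin of the no-go theorem of Huang, Tarn and Clark for systems with a finite-dimensional dynamical Lie algebra \cite{HTC}, \cite{WTL}. The obstruction is local and does not decide whether an orbit can be dense, a question stressed by Vilela Mendes \cite{VM}. In fact a copy of $U(2)$ together with a single discrete shift already produces dense orbits \cite{KVM}.

Ibort and P\'erez-Pardo \cite{IP} proposed a weaker notion. They call a system von Neumann controllable if every target can be approximated by finite linear combinations of evolved copies of any given input. Their main theorem states that this happens exactly when the unitary representation $U$ of the dynamical group $G$ is irreducible. We shall call the terms of such a combination its {\em branches}, since each takes up one arm of an interferometer. The theorem leaves three matters open. The number of branches may grow without bound as the accuracy improves, although the device that motivates the definition has two arms. The branches are arbitrary elements of $G$, so they may require running the drift backwards. Finally, control from a given state of a reducible representation is left in \cite{IP} as a problem.

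What is known about the number of branches concerns special inputs and suggests that it is unbounded. For a coherent input it is the approximate coherent state rank of the target \cite{MA}. Cottier and Chabaud showed that this rank is $n+1$ for the $n$th Fock state and is infinite for squeezed states \cite{CC}. Exponential lower bounds for many modes, also for Gaussian branches, were obtained in \cite{RS}, \cite{WWLL}.

We show that these inputs are exceptional. Let $U$ be irreducible and infinite-dimensional. Then for all $\psi$ in a dense $G_\delta$ set the vectors
\begin{equation}\label{dark}
c\,(U(g)-U(g'))\psi , \qquad c>0,\quad g,g'\in G,
\end{equation}
are already dense. This is a case of Theorem \ref{main}, which applies to every unitary representation, to forward evolutions, and to inputs of any finite regularity. Theorem \ref{filter} strengthens the criterion of \cite{IP} for all inputs at once: in infinite dimensions, $U$ is irreducible if and only if one fixed filter followed by two branches steers every state arbitrarily close to every other. Theorem \ref{one} shows that one branch never suffices. It therefore settles the density question for finite-dimensional dynamical Lie algebras, including the nilpotent and solvable cases left open in \cite{IP}. Theorems \ref{analytic} and \ref{sharp} show that genericity cannot be dropped and that our bound is attained at every regularity.

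Two classical ideas enter the proofs. The first is the Baire category method for universal vectors \cite{GE}, in the form of the supercyclicity criterion of Salas \cite{Sa}. It has been applied to translations on weighted $L^p$ spaces of groups \cite{AK}, where the weight supplies the amplification. Unitary operators amplify nothing, and here that role is played by destructive interference together with the growth of the adjoint representation. The second is the Mautner phenomenon, in the general form due to Moore \cite{Mo}. We have not found a bound on the number of branches independent of the target and of the accuracy in the literature on infinite-dimensional systems.

The article is organized as follows. Section \ref{setting} fixes the setting. Section \ref{branches} gives an explicit example and defines the branch number. The general theorems are proved in section \ref{rep}. Section \ref{examples} treats the oscillator, compact groups and nilpotent groups, and section \ref{end} lists what remains open.

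\section{Reachable evolutions and regular states}\label{setting}

We consider a control hamiltonian $H(u)=H_0+\sum_{k=1}^r u_kH_k$ on a separable complex Hilbert space $\Hi$. The controls are piecewise constant and take values in a subset of $\mathbb{R}^r$ with non-empty interior, which may be bounded. As in \cite{IP}, we assume that the operators $-iH_k$ generate a finite-dimensional Lie algebra $\fg$ which integrates to a strongly continuous unitary representation $U$ of the connected and simply connected group $G$. The skew-adjoint generator of $U(\exp tX)$ is written $dU(X)$, so that
\begin{equation}\label{conj}
U(g)\,dU(X)\,U(g)^{-1}=dU(\Ad(g)X).
\end{equation}
By the definition of $\fg$ the map $dU$ is injective. We use this only when $U$ is irreducible.

The propagators of the Schr\"odinger equation are the operators $U(g)$ with $g$ in a semigroup $S_+\subset G$, and $S_+$ has non-empty interior \cite{JS}. Throughout, $S$ denotes any subsemigroup of $G$ with non-empty interior. Such a semigroup generates $G$ as a group. The choice $S=G$ is that of \cite{IP}, while $S=S_+$ allows only evolutions forward in time.

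For an integer $s\geq0$, let $\Do^s$ be the space of vectors $\psi$ for which $g\mapsto U(g)\psi$ is of class $C^s$. Given a basis $E_i$ of $\fg$, it is a Banach space with the norm
$$\|\psi\|_s=\sum_{k\leq s}\;\sum_{i_1,\ldots,i_k}\|dU(E_{i_1})\cdots dU(E_{i_k})\psi\| ,$$
and $\Do^\infty=\bigcap_s\Do^s$ is dense in it (see \cite{Go}). Thus $\Do^0=\Hi$, and $\Do^1$ consists of the states in which all generators have finite variance. A property is {\em generic} in a Banach space if it holds on a dense $G_\delta$ subset.

For an ideal $\fa\subset\fg$, we denote by $\Hi^\fa$ the closed invariant subspace of vectors fixed by $\exp\fa$. On $\Hi^\fa$ the operator $dU(X)$ depends only on the class of $X$ in $\fg/\fa$.

We need the following theorem of Moore \cite{Mo}, valid for any unitary representation of a connected Lie group. Given $Y\in\fg$, let $\mathfrak{h}$ be the smallest ideal such that $\Ad(\exp\mathbb{R}Y)$ is bounded on $\fg/\mathfrak{h}$. Then every vector fixed by $\exp\mathbb{R}Y$ belongs to $\Hi^{\mathfrak{h}}$. If $\ad\,Y$ is nilpotent, boundedness forces $[Y,\fg]\subset\mathfrak{h}$, so $\mathbb{R}Y+\mathfrak{h}$ is an ideal. Hence:

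\medskip
\noindent (M) {\em If $\ad\,Y$ is nilpotent, a vector fixed by $\exp\mathbb{R}Y$ is fixed by the ideal generated by $Y$.}

\section{Von Neumann controllability with a bounded number of branches}\label{branches}

\subsection{A two-arm interferometer that approaches every state}

Suppose that the two arms of a balanced Mach-Zehnder interferometer subject the system to $U(g)$ and $U(g')$. A click at the dark port leaves it in the unnormalized state $\frac12(U(g)-U(g'))\psi$. We first show by hand that such outputs can point in a dense set of directions.

On $L^2(\mathbb{R})$ put $T_a\psi(x)=\psi(x-a)$ and $M_b\psi(x)=e^{ibx}\psi(x)$. These operators belong to the dynamical group of the driven oscillator. Let $(\phi_n)$ be dense in the unit sphere, and set
$$\psi=\sum_{n\geq1}\frac{1}{n!}M_{b_n}\phi_n ,\qquad a_n=\frac{\pi}{b_n}.$$
The numbers $b_n$ are chosen one after another, so large that
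$$\Big\|(I-T_{a_n})\sum_{j<n}\frac{1}{j!}M_{b_j}\phi_j\Big\|\leq\frac{1}{n\cdot n!},\qquad \|T_{a_n}\phi_n-\phi_n\|\leq\frac1n .$$
We have $(I-T_{a_n})M_{b_n}=M_{b_n}(I+T_{a_n})$ and $\sum_{j>n}n!/j!\leq1/n$. Therefore
$$\Big\|\frac{n!}{2}\,(M_{-b_n}-M_{-b_n}T_{a_n})\psi-\phi_n\Big\|\leq\frac2n .$$
The two arms are so nearly equal that they cancel the bulk of $\psi$. They interfere constructively on one faint component of high momentum, and that component carries the target.

\subsection{The branch number}

\begin{definition}
Let $\Sigma_N^S(\psi)=\{\sum_{i=1}^Nc_iU(g_i)\psi\mid c_i\in\mathbb{C},\ g_i\in S\}$. The branch number $\nu_S(\psi)$ is the least $N$ for which $\Sigma^S_N(\psi)$ is dense in $\Hi$, and is $\infty$ if there is none. We write $\nu=\nu_G$.
\end{definition}

Clearly $\nu\leq\nu_S$. Approximate controllability from $\psi$, even up to a phase, implies $\nu(\psi)=1$. Von Neumann controllability from $\psi$ in the sense of \cite{IP} says only that $\bigcup_N\Sigma_N^G(\psi)$ is dense, that is, that $\psi$ is cyclic.

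The restriction to forward time matters. The hamiltonian $H(u)=p+uq$ generates the irreducible Schr\"odinger representation of the Heisenberg group. Its propagators move supports to the right, so no superposition of forward evolutions leads out of $L^2(0,\infty)$. Thus the criterion of \cite{IP} fails if $G$ is simply replaced by $S_+$.

\section{Branch numbers and representation theory}\label{rep}

\subsection{Growth of the adjoint representation}

Fix a Euclidean norm on $\fg$. For an ideal $\fa$, let $\Ad_\fa$ be the action of $G$ on $\fg/\fa$ and put $L_\fa(g)=\|\Ad_\fa(g)\|$. The family of ideals $\fa$ for which $L_\fa$ is bounded on $S$ is closed under enlargement. It is also closed under intersection, because $\fg/(\fa\cap\fa')$ embeds in $\fg/\fa\oplus\fg/\fa'$. Hence it consists of the ideals containing a certain ideal $\fb_S$. We put
$$\Hi_S=\Hi^{\fb_S},\qquad \Hi_c=\Hi^{\fb_G},$$
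and call $\Hi_c$ the {\em part of compact type} of the representation. Three remarks identify these spaces.

\begin{itemize}
\item[(R1)] The algebra $\fg/\fb_G$ has an invariant inner product. So $G$ acts on $\Hi_c$ through a group $K\times\mathbb{R}^n$ with $K$ compact. All irreducible representations of such a group are finite-dimensional.

\item[(R2)] If $\fg/\fb_S$ is unimodular, then $\fb_S=\fb_G$. Indeed, the closure of $\Ad_{\fb_S}(S)$ is then a compact semigroup of matrices of determinant one. It is therefore a group, and contains $\Ad_{\fb_S}(G)$. In particular $\Hi_S=\Hi_c$ for every $S$ when $\fg$ is nilpotent or semisimple.

\item[(R3)] Let $U$ be irreducible and infinite-dimensional. Then $\Hi^\fa=0$ for every ideal $\fa\neq0$, so $\Hi_S=0$ exactly when $\Ad(S)$ is unbounded. By (R1) and (R2) this is the case if $S=G$, and for every $S$ if $\fg$ is unimodular.
\end{itemize}

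We need a way of going to infinity in $S$ along which all the unbounded functions $L_\fa$ diverge together. There may be uncountably many ideals, so it is convenient to take limits along an ultrafilter.

\begin{lemma}\label{ultra}
There is an ultrafilter $\omega$ on the interior of $S$ such that $\lim_\omega L_\fa=\infty$ for every ideal $\fa$ that does not contain $\fb_S$.
\end{lemma}

\begin{pf}
The interior of $S$ is a semigroup containing a translate $Sg_0$, so it defines the same ideal $\fb_S$. We may thus assume that $S$ is open. For any ultrafilter $\omega$ on $S$, the ideals with $\lim_\omega L_\fa<\infty$ are, as above, those containing a certain ideal $\fb(\omega)\subset\fb_S$. Choose $\omega$ with $\fb=\fb(\omega)$ of maximal dimension, and suppose that $\fb\neq\fb_S$.

Let $P=\lim_\omega\Ad_\fb(g)$, and let $V$ be the space of those $Z\in\fg/\fb$ for which $\Ad_\fb(S)Z$ is bounded. It is invariant under $S$, hence under $G$, so it is an ideal. It is proper because $\fb\neq\fb_S$. If $V$ contained the range of $P$, the action of $g$ on the non-zero Lie algebra $(\fg/\fb)/V$ would tend to $0$ along $\omega$. This is impossible: either that algebra has a non-zero abelian quotient, on which $G$ acts trivially, or it is perfect and $G$ acts with determinant one. Consequently there are $h_n\in S$ with $\|\Ad_\fb(h_n)P\|\to\infty$.

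Take a free ultrafilter $\sigma$ on $\mathbb{N}$, and let $\omega'$ be the ultrafilter on $S$ determined by
$$\lim_{\omega'}F=\lim_{n\to\sigma}\,\lim_{g\to\omega}F(h_ng),\qquad F\colon S\to[0,\infty].$$
If $\fa$ does not contain $\fb$, then $L_\fa(h_ng)\geq L_\fa(g)/L_\fa(h_n^{-1})$ gives $\lim_{\omega'}L_\fa=\infty$. By the choice of $h_n$ we also have $\lim_{\omega'}L_\fb=\infty$. So $\fb(\omega')$ strictly contains $\fb$, a contradiction.
\end{pf}

The next lemma extracts from this growth a generator without kernel.

\begin{lemma}\label{layer}
Let $\fa$ be an ideal and $\omega$ an ultrafilter on $G$ with $\lim_\omega L_\fa=\infty$. Define $R\colon\fg\to\fg/\fa$ by
$$RX=\lim_\omega\frac{\Ad_\fa(g)(X+\fa)}{L_\fa(g)},$$
and let $\fa'/\fa$ be the ideal generated by $R\fg$. Then $\fa'\neq\fa$, and for almost every $X\in\fg$ the operator $dU(RX)$ is injective on $\Hi^\fa\ominus\Hi^{\fa'}$.
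\end{lemma}

\begin{pf}
We work in the quotient, so we may take $\fa=0$ and write $L=L_0$. The map $R$ has norm one, hence $\fa'\neq0$. Its range is abelian, since
$$[RX,RX']=\lim_\omega L(g)^{-2}\Ad(g)[X,X']=0 .$$
The eigenvalues of $\ad(\Ad(g)X/L(g))$ are those of $\ad\,X$ divided by $L(g)$, so $\ad(RX)$ is nilpotent. By (M), the vectors fixed by all of $\exp R\fg$ are exactly those of $\Hi^{\fa'}$.

On the orthogonal complement of $\Hi^{\fa'}$, the spectral measure of the vector group $R\fg$ therefore gives no mass to $0\in(R\fg)^*$. Let $\mu$ be a finite measure with the same null sets. For each $\xi\neq0$ the set $\{X\mid\xi(RX)=0\}$ is a hyperplane. By Fubini's theorem, $\mu\{\xi\mid\xi(RX)=0\}=0$ for almost every $X$. For such $X$ the kernel of $dU(RX)$ in this complement is zero.
\end{pf}

\begin{lemma}\label{range}
Let $\mathcal{E}\subset\Do^\infty$ be an invariant linear subspace with closure $\mathcal{K}$, and let $dU(Y)$ be injective on $\mathcal{K}$. Then $dU(Y)^k\mathcal{E}$ is dense in $\mathcal{K}$ for every $k\geq1$.
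\end{lemma}

\begin{pf}
Let $\eta\in\mathcal{K}$ be orthogonal to $dU(Y)^k\mathcal{E}$. For $\chi\in\mathcal{E}$, the bounded function $t\mapsto\langle\eta,U(\exp tY)\chi\rangle$ has zero $k$th derivative, so it is constant. Hence $\eta$ is fixed by $\exp\mathbb{R}Y$, and $\eta=0$.
\end{pf}

\subsection{Two branches are enough}

\begin{theorem}\label{main}
Let $U$ be any unitary representation of $G$ on $\Hi$, and let $s\geq0$. For generic $\psi\in\Do^s$, the closure of $\Sigma^S_{s+2}(\psi)$ contains $\Hi_S^\perp$. For $s=0$ the vectors (\ref{dark}) with $g,g'\in S$ suffice.

In particular, let $U$ be irreducible and infinite-dimensional. Then $\nu(\psi)\leq2$ for generic $\psi\in\Hi$, and $\nu(\psi)\leq s+2$ for generic $\psi\in\Do^s$. The same bounds hold for $\nu_{S_+}$ if $\Ad(S_+)$ is unbounded, as it always is when $\fg$ is unimodular.
\end{theorem}

\begin{pf}
By (R3) it is enough to prove the first paragraph, and we may assume $\Hi_S\neq\Hi$. Take $\omega$ from Lemma \ref{ultra}. Put $\fa_0=0$. As long as $\fa_j$ does not contain $\fb_S$, Lemma \ref{layer} provides a map $R_j$ and a strictly larger ideal $\fa_{j+1}=\fa_j'$. The process stops at some $\fa_m\supset\fb_S$. With $\mathcal{K}_j=\Hi^{\fa_j}\ominus\Hi^{\fa_{j+1}}$ we have
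$$\Hi_S^\perp\subset\mathcal{K}_0\oplus\cdots\oplus\mathcal{K}_{m-1}.$$
Choose one $X\in\fg$ such that, with $Y_j=R_jX$, each $dU(Y_j)$ is injective on $\mathcal{K}_j$. Write $L_j=L_{\fa_j}$ and $k=s+1$.

Let $\mathcal{B}$ be the set of operators
$$c\,U(g)\,(U(\exp tX)-I)^k,\qquad c,t>0,$$
such that $g\exp(ltX)\in S$ for $l=0,\ldots,k$. Each of them has $k+1=s+2$ branches. For $\phi\in\Hi_S^\perp$ and $\epsilon>0$, consider the open set
$$O(\phi,\epsilon)=\{\psi\in\Do^s\mid\|B\psi-\phi\|<\epsilon\ \mbox{for some}\ B\in\mathcal{B}\}.$$
We claim that it is dense. Fix $\psi\in\Do^\infty$. By Lemma \ref{range} there are $\chi_j\in\mathcal{K}_j\cap\Do^\infty$ with $\|\sum_jdU(Y_j)^k\chi_j-\phi\|<\epsilon$. Define
$$\delta(g)=\Big(\min_jL_j(g)\Big)^{-1/2},\qquad w(g)=\frac{1}{\delta(g)}\sum_jL_j(g)^{-k}\,U(g^{-1})\chi_j .$$
Then $\delta\to0$ along $\omega$. Since $\chi_j\in\Hi^{\fa_j}$, equation (\ref{conj}) gives $\|U(g^{-1})\chi_j\|_s\leq CL_j(g)^s$ whenever $L_j(g)\geq1$. Hence, along $\omega$,
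$$\|w(g)\|_s\leq\frac{C}{\delta(g)}\sum_j\frac{1}{L_j(g)}\leq Cm\,\delta(g)\longrightarrow0 .$$
Using (\ref{conj}) again,
$$\delta\,U(g)\,dU(X)^k(\psi+w)=\delta\,U(g)\,dU(X)^k\psi+\sum_jdU\Big(\frac{\Ad(g)X}{L_j(g)}\Big)^k\chi_j .$$
The first term on the right tends to $0$ and the second to $\sum_jdU(Y_j)^k\chi_j$. So we can fix an interior point $g$ of $S$ such that the smooth vector $\psi'=\psi+w(g)$ is as close to $\psi$ in $\Do^s$ as we wish, and
$$\|\delta(g)\,U(g)\,dU(X)^k\psi'-\phi\|<\epsilon .$$
Now $t^{-k}(U(\exp tX)-I)^k\psi'\to dU(X)^k\psi'$ as $t\to0$, and the points $g\exp(ltX)$ lie in $S$ for small $t$. Thus $\psi'\in O(\phi,\epsilon)$, which proves the claim.

Finally, intersect the sets $O(\phi,1/n)$ over all $n$ and over a countable dense set of $\phi\in\Hi_S^\perp$, and apply Baire's theorem.
\end{pf}

The same construction can be carried out on operators instead of vectors, and it then yields a statement about all inputs. For $f\in L^1(G)$, with respect to left Haar measure, we call $U(f)=\int f(g)U(g)\,dg$ a {\em filter}. It is a superposition of evolutions with finite total weight.

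\begin{theorem}\label{filter}
Let $\dim\Hi=\infty$, and suppose that $S=G$ or that $\fg$ is unimodular. The following are equivalent.
\begin{itemize}
\item[(i)] $U$ is irreducible.
\item[(ii)] There is $f\in L^1(G)$ such that $\nu_S(U(f)\psi)\leq2$ for every $\psi\neq0$.
\item[(iii)] For generic $f\in L^1(G)$, the operators
\begin{equation}\label{ops}
c\,(U(g)-U(g'))\,U(f),\qquad c>0,\quad g,g'\in S,
\end{equation}
are strongly dense in the algebra of all bounded operators on $\Hi$.
\end{itemize}
\end{theorem}

\begin{pf}
Clearly (iii) implies (ii). Since $U(f)\psi$ lies in the closed span of the orbit of $\psi$, condition (ii) makes every non-zero vector cyclic, which gives (i).

Assume (i) and put $L=L_0$. By (R3) and Lemmas \ref{ultra} and \ref{layer}, there are an ultrafilter $\omega$ on the interior of $S$ and $X\in\fg$ such that $L\to\infty$ and $\Ad(g)X/L(g)\to Y$, with $dU(Y)$ injective. Let $\lambda$ denote left translation on $L^1(G)$. For $f\in C_c^\infty(G)$ and $Z\in\fg$, let $Zf$ be the derivative in $L^1(G)$ of $\lambda(\exp tZ)f$ at $t=0$. Then $U(g)U(f)=U(\lambda(g)f)$ and $dU(Z)U(f)=U(Zf)$.

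Fix $f_1\in C_c^\infty(G)$ and $\epsilon>0$. The set of $f\in L^1(G)$ for which some operator (\ref{ops}) is within $\epsilon$ of $U(Yf_1)$ in operator norm is open. To see that it is dense, take $f_0\in C_c^\infty(G)$ and put
$$f_g=f_0+L(g)^{-1/2}\lambda(g^{-1})f_1 .$$
Along $\omega$ we have $f_g\to f_0$ in $L^1(G)$, while
$$L(g)^{-1/2}\,U(g)\,dU(X)\,U(f_g)=L(g)^{-1/2}U(g)U(Xf_0)+U\Big(\frac{\Ad(g)X}{L(g)}f_1\Big)$$
tends to $U(Yf_1)$ in operator norm. For fixed $g$, the operator $dU(X)U(f_g)$ is the norm limit of $t^{-1}(U(\exp tX)-I)U(f_g)$. This proves density.

The operators $U(Yf_1)$ form a norm separable set. By Baire's theorem, for generic $f$ the norm closure of the family (\ref{ops}) contains $dU(Y)U(f_1)$ for all $f_1\in C_c^\infty(G)$.

It remains to show that the latter operators are strongly dense. Let $\psi_1,\ldots,\psi_n$ be linearly independent. By irreducibility and the bicommutant theorem, $(\psi_1,\ldots,\psi_n)$ is cyclic for the sum of $n$ copies of $U$. Hence the tuples $(U(f_1)\psi_i)_i$ form a dense invariant subspace of smooth vectors of $\Hi^n$. By Lemma \ref{range}, the tuples $(dU(Y)U(f_1)\psi_i)_i$ are dense too.
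\end{pf}

We may choose $f$ close in $L^1(G)$ to an element of an approximate identity. The filter then disturbs any prescribed compact set of inputs as little as we like.

\subsection{Reducible representations}

For generic states, Theorem \ref{main} reduces the problem posed in \cite{IP} to the part of compact type. Outside that part, reducibility and multiplicities are no obstacle.

\begin{corollary}\label{red}
Let $\psi_c$ be the projection of $\psi$ on $\Hi_c$, and let $\nu(\psi_c)$ be its branch number in $\Hi_c$, taken to be $0$ if $\Hi_c=0$. A generic $\psi\in\Do^s$ is cyclic if and only if $\psi_c$ is cyclic in $\Hi_c$, and it satisfies
$$\nu(\psi_c)\leq\nu(\psi)\leq\nu(\psi_c)+s+2 .$$
\end{corollary}

\begin{pf}
Projection on $\Hi_c$ gives one implication and the lower bound. Conversely, given a target $\phi$, choose a finite combination $A$ of operators $U(g)$ with $A\psi_c$ close to $\phi_c$. By Theorem \ref{main}, $s+2$ further branches approximate the component of $\phi-A\psi$ in $\Hi_c^\perp$.
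\end{pf}

The condition $\Hi_c=0$ becomes necessary when the system is entangled with an environment $\ell^2$ on which the controls do not act.

\begin{corollary}\label{ancilla}
For the representation $U\otimes I$ on $\Hi\otimes\ell^2$ the following are equivalent: (i) $\Hi_c=0$; (ii) some vector is cyclic; (iii) a generic vector has branch number at most $2$.
\end{corollary}

\begin{pf}
The part of compact type is $\Hi_c\otimes\ell^2$, so (i) implies (iii) by Theorem \ref{main}. Clearly (iii) implies (ii). Suppose that $\Hi_c\neq0$. By (R1) it contains an invariant subspace $L^2(\mathbb{R}^n,\mu;\mathbb{C}^d)$, with $\mu$ a probability measure, where $K$ acts on the values and $\mathbb{R}^n$ multiplies by characters. A cyclic vector would project to a cyclic vector of $L^2(\mathbb{R}^n,\mu;\mathbb{C}^d\otimes\ell^2)$, with components $f_1,\ldots,f_d\colon\mathbb{R}^n\to\ell^2$. The components of every vector in that space would then take values, for almost every $\xi$, in the span of $f_1(\xi),\ldots,f_d(\xi)$. This cannot hold for $d+1$ constant functions with orthonormal first components.
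\end{pf}

The equivalence of (i) and (ii) is essentially the theorem of Kadison and Singer on finite von Neumann algebras generated by connected groups \cite{KS}. The new assertion is that these conditions force (iii).

\subsection{One branch is never enough}

Put $\ell(g)=\max(\|\Ad(g)\|,\|\Ad(g^{-1})\|)$. This function is submultiplicative and invariant under inversion. The following lemma is a form of the decay of matrix coefficients studied by Howe and Moore \cite{HM}. We prove the version we need.

\begin{lemma}\label{decay}
If $U$ is irreducible, then $\langle\chi,U(g)\psi\rangle\to0$ as $\ell(g)\to\infty$, for all $\chi,\psi\in\Hi$.
\end{lemma}

\begin{pf}
Otherwise, after taking adjoints if necessary, some coefficient stays away from zero along a sequence on which $L=L_0$ diverges. Let $\omega$ be a free ultrafilter on this sequence. Lemma \ref{layer} gives $X$ with $\Ad(g)X/L(g)\to Y$ and $dU(Y)$ injective. For smooth $\chi$ and $\psi$, equation (\ref{conj}) gives
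$$\lim_\omega\langle dU(Y)\chi,U(g)\psi\rangle=-\lim_\omega L(g)^{-1}\langle\chi,U(g)\,dU(X)\psi\rangle=0 .$$
By Lemma \ref{range}, $U(g)\to0$ weakly along $\omega$, a contradiction.
\end{pf}

\begin{theorem}\label{one}
Let $U$ be any unitary representation of $G$ with $\dim\Hi=\infty$. For every unit vector $\psi$ and every $\eta>0$ there is a unit vector $\phi$ such that
$$|\langle\phi,U(g)\psi\rangle|\leq\eta\qquad\mbox{for all}\ g\in G.$$
In particular $\nu(\psi)\geq2$, and the system is not approximately controllable from any state.
\end{theorem}

\begin{pf}
If $\Hi$ splits into $n$ non-zero invariant subspaces, the component of $\psi$ in one of them has norm at most $n^{-1/2}$. If this happens for arbitrarily large $n$, we take $\phi$ in that subspace. Otherwise $U$ is a finite sum of irreducible representations, one of which is infinite-dimensional. Projecting on it and dividing $\fg$ by the kernel, we may assume that $U$ is irreducible and $dU$ is injective.

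Fix $n$. By Lemma \ref{decay} there is $M\geq1$ such that $|\langle\psi,U(g)\psi\rangle|\leq1/(2n)$ whenever $\ell(g)>M$. By (R3) the function $\ell$ is unbounded, so there are $h_1,\ldots,h_n$ with $\ell(h_i^{-1}h_j)>M^2$ for $i\neq j$. The vector $v=\sum_iU(h_i)\psi$ satisfies $\|v\|^2\geq n/2$. For each $g$, at most one index $i$ has $\ell(h_i^{-1}g)\leq M$, so $|\langle v,U(g)\psi\rangle|\leq3/2$. Thus $\phi=v/\|v\|$ works as soon as $3/\sqrt n\leq\eta$.
\end{pf}

In the terminology used by Green for finite groups \cite{Gr}, every orbit has width zero. This also limits the efficiency of von Neumann control. A passive interferometer with any number of arms, followed by post-selection, applies $\sum_ic_iU(g_i)$ with $\sum_i|c_i|\leq1$. For the target $\phi$ of Theorem \ref{one}, the product of the success probability and the fidelity is then at most $\eta^2$. So the success probability of the two-arm scheme has no lower bound uniform in the target, and adding arms does not provide one.

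\section{Some examples and applications}\label{examples}

Our remaining lower bounds in infinite dimensions rest on a compactness criterion. For a compact set $C\subset G$, let $V_N(C,\psi)$ be the set of unit vectors of the form $\sum_{i=1}^Nc_iU(g_i)\psi$ with all $g_i\in C$.

\begin{lemma}\label{compact}
Let $U$ be irreducible and infinite-dimensional, let $\Ad(G)$ be closed in $GL(\fg)$, and let $\psi\neq0$. If $V_N(C,\psi)$ is relatively compact for every compact $C$, then $\nu(\psi)>N$.
\end{lemma}

\begin{pf}
Since $\Ad(G)$ is closed, a set on which $\ell$ is bounded is contained in the product of a compact set and the centre of $G$. The centre acts by scalars.

Let $v_n=\sum_{i=1}^Nc_{i,n}U(g_{i,n})\psi$ converge to $\phi$, and put $g_{0,n}=e$. Passing to a subsequence, we may assume that each sequence $\ell(g_{i,n}^{-1}g_{j,n})$ is either bounded or divergent. Boundedness is an equivalence relation on $\{0,\ldots,N\}$. Grouping the terms by classes, we write
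$$v_n=\sum_\alpha r_{\alpha,n}\,U(h_{\alpha,n})\,e_{\alpha,n},\qquad r_{\alpha,n}\geq0 .$$
Here $h_{\alpha,n}$ represents the class $\alpha$, $h_{0,n}=e$, and all $e_{\alpha,n}$ belong to one set $V_N(C,\psi)$. Along a further subsequence each $e_{\alpha,n}$ converges. By Lemma \ref{decay}, the Gram matrix of the vectors $U(h_{\alpha,n})e_{\alpha,n}$ tends to the identity, so the $r_{\alpha,n}$ are bounded. By the same lemma the terms with $\alpha\neq0$ tend weakly to zero. Hence $\phi$ is a multiple of a vector in the closure of $V_N(C,\psi)$.

The closure of $\Sigma_N^G(\psi)$ is therefore covered by countably many compact sets. By Baire's theorem it is not all of $\Hi$.
\end{pf}

\subsection{The driven oscillator and analytic states}

A vector $\psi$ is {\em analytic} if $g\mapsto U(g)\psi$ is real analytic. Such vectors are dense \cite{Ne}.

\begin{theorem}\label{analytic}
Let $U$ be irreducible and infinite-dimensional, with $\Ad(G)$ closed. Then $\nu(\psi)=\infty$ for every analytic vector $\psi$.
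\end{theorem}

\begin{pf}
Let $\psi\neq0$ and fix $N$. The map $F(g,c)=\sum_ic_iU(g_i)\psi$ is analytic on the connected manifold $G^N\times\mathbb{C}^N$ and does not vanish identically. We apply Hironaka's resolution of singularities to $\|F\|^2$ (see \cite[section 4]{BM}). It gives a proper surjective analytic map $\pi$ from a manifold onto $G^N\times\mathbb{C}^N$ such that, in suitable coordinates around each point, $\|F\circ\pi\|^2$ is a monomial times a nowhere vanishing function.

By positivity the monomial is a square $y^{2\alpha}$. The estimate $\|F\circ\pi\|\leq\mathrm{const}\,|y^\alpha|$ shows that the Taylor series of $F\circ\pi$ is divisible by $y^\alpha$. So $F\circ\pi=y^\alpha\tilde F$, with $\tilde F$ continuous and nowhere zero, and the normalization of $F\circ\pi$ equals $\pm\tilde F/\|\tilde F\|$ wherever it is defined. Finitely many compact coordinate neighbourhoods cover $\pi^{-1}(C^N\times\{|c|=1\})$. Hence $V_N(C,\psi)$ is relatively compact, and Lemma \ref{compact} applies.
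\end{pf}

For coherent states and displacements this conclusion follows from \cite{CC}. It shows that Theorem \ref{main} cannot hold for all inputs, and that the filter in Theorem \ref{filter} cannot be omitted.

Consider now $H(u)=\frac12(p^2+q^2)-uq$. The oscillator algebra is unimodular and acts irreducibly on $L^2(\mathbb{R})$. Its adjoint group is closed, being the product of a connected unipotent group and a circle. We conclude the following for forward evolutions, even with arbitrarily weak controls. A generic state has branch number exactly $2$. A generic state in the domain of $H_0$ has branch number at most $3$. Coherent and Fock states have infinite branch number. The system is not approximately controllable, in agreement with \cite{MR} and contrary to a remark in \cite[section 5.1]{IP}.

\subsection{Compact Lie groups}

Let $G$ be compact and $\dim\Hi=d<\infty$. A compact linear group is real algebraic, so $\Sigma_N^G(\psi)$ is a semialgebraic set of real dimension at most $N(\dim G+2)$. Its closure has the same dimension. Therefore
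$$\nu(\psi)\geq\frac{2d}{\dim G+2}\qquad\mbox{for every}\ \psi .$$
A spin $j$ thus needs at least $2(2j+1)/5$ branches, whatever its initial state. The hypothesis $\dim\Hi=\infty$ in our two-branch results is essential.

\subsection{Nilpotent Lie groups}

A nilpotent group is unimodular and has closed adjoint group. All our theorems therefore apply, in forward time, to its infinite-dimensional irreducible representations. This includes the driven free particle $H(u)=\frac12p^2-uq$. For the Heisenberg group we can compute the generic branch number at every regularity.

\begin{theorem}\label{sharp}
For $H(u)=p+uq$ on $L^2(\mathbb{R})$ and every $s\geq0$, a generic $\psi\in\Do^s$ satisfies
$$\nu(\psi)=\nu_{S_+}(\psi)=s+2 .$$
\end{theorem}

\begin{pf}
By Theorem \ref{main} it remains to verify the hypothesis of Lemma \ref{compact} for $N=s+1$ and generic $\psi$. Up to phases, the operators $U(g)$ are $W(z)=M_bT_a$ with $z=(a,b)\in\mathbb{R}^2$.

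We use Kergin interpolation \cite{Ke}, in the form given by Micchelli \cite{Mi}. Let $\mathbf{z}=(z_0,\ldots,z_s)$ be points of $\mathbb{R}^2$, not necessarily distinct, and let $F$ be of class $C^s$. With $\Delta_k$ the standard simplex, the polynomial
$$\sum_{|\alpha|\leq s}\kappa_\alpha(\mathbf{z};F)\,z^\alpha=\sum_{k=0}^s\int_{\Delta_k}D^kF\Big(\sum_{i=0}^k\tau_iz_i\Big)(z-z_0,\ldots,z-z_{k-1})\,d\tau_1\cdots d\tau_k$$
agrees with $F$ at $z_0,\ldots,z_s$. Taking inner products extends this to $\Hi$-valued $F$. Consequently
\begin{equation}\label{kergin}
\sum_ic_iF(z_i)=\sum_{|\alpha|\leq s}m_\alpha\,\kappa_\alpha(\mathbf{z};F),\qquad m_\alpha=\sum_ic_iz_i^\alpha .
\end{equation}
Denote the sum over $\alpha$ by $\Lambda_{\mathbf{z},m}(F)$, and put $A_{\mathbf{z},m}\psi=\Lambda_{\mathbf{z},m}(W(\cdot)\psi)$. By the integral formula, this vector depends continuously on $(\mathbf{z},m,\psi)$ for $\psi\in\Do^s$.

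For $\rho\in\mathbb{N}$, let $Q_\rho$ be the closure of the set of pairs $(\mathbf{z},m)$ that arise in (\ref{kergin}) with $|z_i|\leq\rho$ and $|m|=1$. It is compact, so the set
$$O_\rho=\{\psi\in\Do^s\mid A_{\mathbf{z},m}\psi\neq0\ \mbox{for all}\ (\mathbf{z},m)\in Q_\rho\}$$
is open. If $\psi\in O_\rho$, the vectors $A_{\mathbf{z},m}\psi/\|A_{\mathbf{z},m}\psi\|$ form a compact set. It contains every unit vector $\sum_ic_iW(z_i)\psi$ with $|z_i|\leq\rho$. So it suffices to show that each $O_\rho$ is dense.

Let $(\mathbf{z},m)\in Q_\rho$. Passing to the limit in (\ref{kergin}) shows that $\Lambda_{\mathbf{z},m}$ is a distribution supported on $\{z_0,\ldots,z_s\}$ with moments $m_\alpha$. It is thus a non-zero finite combination of derivatives of point masses. Applying it to $e^{ibx}\psi(x-a)$, for $\psi\in C_c^\infty(\mathbb{R})$, we get a finite sum
$$A_{\mathbf{z},m}\psi(x)=\sum_{a,l}P_{a,l}(x)\,\psi^{(l)}(x-a).$$
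The $P_{a,l}$ are exponential polynomials. They do not all vanish, since the functions $x^je^{ibx}$ are linearly independent.

Call a non-zero $\psi\in C_c^\infty(\mathbb{R})$ {\em gapped} if it vanishes on open intervals that accumulate from the right at $x_0=\min\mathrm{supp}\,\psi$. Gapped functions are dense in $\Do^s$. Indeed $C_c^\infty(\mathbb{R})$ is dense, and to any test function we may add a small series of disjoint bumps placed to the left of its support.

Suppose that $A_{\mathbf{z},m}\psi=0$ for a gapped $\psi$. Let $a_*$ be the least $a$ for which some $P_{a,l}$ is non-zero. On a short interval $(x_0,x_0+\delta)$ we then have
$$\sum_lP_{a_*,l}(x+a_*)\,\psi^{(l)}(x)=0 ,$$
and the leading coefficient has no zero there. Since $\psi$ vanishes on a subinterval, uniqueness for linear differential equations makes it vanish on the whole interval. This contradicts the definition of $x_0$. Hence $O_\rho$ contains all gapped functions and is dense.
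\end{pf}

\section{Conclusions and outlook}\label{end}

For an irreducible infinite-dimensional system, the unbounded superpositions allowed in \cite{IP} can be replaced by the difference of two evolutions. This works directly for generic inputs, and after one fixed filter for all inputs. One evolution never suffices. For generic inputs, irreducibility can be weakened to the absence of a part of compact type. Each derivative required of the input costs at most one further branch, and for the Heisenberg group exactly one.

These are existence results, and by Theorem \ref{one} they cannot come with a success probability uniform in the target. It would be useful to bound that probability for targets of bounded energy. We have not determined the generic branch number in $\Do^s$, $s\geq1$, for groups other than the Heisenberg group, nor whether Theorem \ref{analytic} holds when $\Ad(G)$ is not closed. Concerning forward time, the filter of Theorem \ref{filter} uses the whole group, as the example $p+uq$ shows it must in general. Our method says nothing about forward control of non-unimodular systems for which $\Ad(S_+)$ is bounded.

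\end{document}
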